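# An $\tilde O(n^{3/2})$ Quantum Algorithm for Stuttering Equivalence and Branching Bisimulation

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a quantum algorithm that computes stuttering equivalence on a Kripke structure with $n$ states in time $\tilde O(n^{3/2})$, regardless of the number $m$ of transitions. It computes branching bisimilarity on a transition system with $k$ actions in time $\tilde O(n^{3/2}\sqrt k)$. The input is an oracle that tells whether a given transition is present, which any classical algorithm must call $\Omega(kn^2)$ times.

Both bounds are optimal up to logarithmic factors. If successor lists are available too, the quantum complexity of stuttering equivalence is $\tilde\Theta(\min\{m,n^{3/2}\})$.

We also show that weak bisimilarity, and every coarser equivalence down to weak trace equivalence, requires $\tilde\Omega(n^{14/9})$ quantum queries. In this model, branching bisimilarity is therefore polynomially cheaper than all of these, without any complexity hypothesis.

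## 1 Introduction

Stuttering equivalence [7] and branching bisimilarity [14] abstract from internal steps while retaining the branching structure of a system. Groote and Vaandrager [18] computed them in $O(mn)$ time. Groote and Wijs [19] brought the smaller-half technique of Hopcroft [20] and Paige and Tarjan [23] to these equivalences. With the corrections and extensions in [16, 22], this gives $O(m\log n)$ time.

Two questions remain. The first is whether one can go substantially faster. Partition refinement needs $\Omega(m\log n)$ steps [6, 17], and a classical algorithm of any kind must in general inspect most of its input.

The second is whether branching bisimilarity is really cheaper than its competitors. Its low cost was put forward as a merit in [14], and it is the reason for using it as a preprocessing step in [19]. But this compares the best known algorithms. Groote and Martens [15] prove a quadratic lower bound for simulation, assuming the strong exponential time hypothesis. Even the weaker exponential time hypothesis has recently been reported to be false (see the account in [12]). We know of no unconditional separation between branching and weak bisimilarity.

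We answer both questions for quantum computation. We compute branching bisimilarity in time $\tilde O(n^{3/2}\sqrt k)$, which for dense systems is polynomially less than the size of the input (Theorem 5.4). We prove matching lower bounds (Theorems 6.2 and 6.3). Finally, we prove a larger lower bound for weak bisimilarity and the equivalences below it (Theorem 7.2). To our knowledge, no quantum algorithm for these equivalences was known. We do not improve the classical bound $O(m\log n)$, and our separation concerns quantum query complexity only.

Inserting Grover search into the known algorithms does not suffice. They keep a counter for each state and each set of blocks that it reaches, and filling these counters already costs $\Omega(m)$. Without them, we must repeatedly ask whether a state still has a transition into a large set that has just lost a few elements. A single such question is easy if many transitions remain. It is hard if few remain, but then it cannot be asked much more often. This gives a harmonic sum, which variable-time search turns into a square-root speed-up. Internal steps add a second difficulty: new bottom states must be compared with everything their block can reach, and there is no time to list that set. We let each comparison leave an implicit record that pays for the next one.

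Constellations come from [23], bottom states from [18], and splitting by two searches in lockstep from [19]. Variable-time search is due to Ambainis [3]; see also [4]. Summing the costs of Grover searches by the Cauchy–Schwarz inequality follows Dürr et al. [11]. The hard formula in Section 7 follows Childs, Kimmel and Kothari [10].

## 2 Preliminaries

We treat Kripke structures and labelled transition systems together.

**Definition 2.1 (Transition system).** A *transition system* consists of a set $S$ of $n$ states, a set $\mathit{Act}$ of $k$ actions including the internal action $\tau$, a relation ${\to}\subseteq S\times \mathit{Act}\times S$, and a labelling $L$ of the states.

For $X,Y\subseteq S$, let $e(X,a,Y)$ be the number of $a$-transitions from $X$ to $Y$. We write $X\xrightarrow{a}Y$ if this number is positive, and we identify states with singletons.

**Definition 2.2 (Branching bisimulation).** A symmetric relation $R$ on $S$ is a *branching bisimulation* if $sRt$ implies $L(s)=L(t)$ and, for each $s\xrightarrow{a}s'$, one of the following:

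1. $a=\tau$ and $s'Rt$.
2. There is a path $t=t_0\xrightarrow{\tau}\cdots\xrightarrow{\tau}t_j\xrightarrow{a}t'$ with $sRt_i$ for all $i\le j$ and $s'Rt'$.

The largest branching bisimulation is an equivalence, written $\sim$.

For constant $L$ this is branching bisimilarity. For $\mathit{Act}=\{\tau\}$ it is divergence-blind stuttering equivalence. Our task is to output the partition $S/{\sim}$.

**Definition 2.3 (Model).** Labels are given explicitly, as $O(\log n)$-bit numbers. A *query* asks, possibly in superposition, whether $s\xrightarrow{a}t$. An algorithm may err with probability $1/3$. Its *time* counts queries, gates, classical steps, and reads in superposition from a classically written memory.

This last operation (QRAM) is needed for the time bound, but not for the query bound. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides powers of $\log(nk)$.

We amplify all subroutines to error $(nk)^{-c}$ for a large constant $c$, uncompute their workspace, and analyse them as if they were exact. We bound the expected time. Stopping at a constant multiple of that bound gives a worst-case bound with bounded error.

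## 3 Scans and searches: the quantum tools

**Definition 3.1 (Scan).** A *scan* of $(X,a,Y)$, where $X$ and $Y$ are stored array segments, decides whether $X\xrightarrow{a}Y$. Its *cost* is
$$\frac{|X|\,|Y|}{1+e(X,a,Y)}.$$
A stored condition may exclude some states of $Y$. Transitions into these states are then ignored, also in $e(X,a,Y)$.

Let $A=|X||Y|$, and number the cells of $X\times Y$ from $0$ to $A-1$. Fix a prime $p$ with $n^2<p\le 2n^2+1$, and draw $u,v\in\mathbb Z_p$ uniformly. The $i$-th *probe* is the cell $((ui+v)\bmod p)\bmod A$. The *length* of the scan is the index of the first probe that is a transition, or $A$ if that is smaller.

The following lemma says that a scan can be evaluated in about the square root of its cost, although this cost is not known in advance.

**Lemma 3.2.** The expected length of a scan is $O(\log n)$ times its cost. For every budget $\beta\geq1$, a quantum circuit running in time $\tilde O(\sqrt\beta)$ returns the answer of the scan if its length is at most $\beta$, and returns "?" otherwise.

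**Proof.** Let $e=e(X,a,Y)$. If $e=0$, the length equals the cost. Otherwise, the first $A$ probes are pairwise independent, and each is a transition with probability at least $e/(2A)$. By Chebyshev's inequality, the first $i$ probes all miss with probability at most $2A/(ie)$. Summing over $i<A$ gives expected length $O((A/e)\log n)$.

If $A\le\beta$, the circuit applies Grover search [8] to all cells. Otherwise it applies it to the first $\beta$ probes, and returns "?" if they all miss. ∎

A *test* is a program with a Boolean result that takes polylogarithmically many classical steps and executes $O(1)$ scans. Later scans may be skipped, depending on earlier answers. The *length* of a test is the maximum of $1$ and the lengths of the scans it executes. By Lemma 3.2, a test can also be evaluated with budget $\beta$ in time $\tilde O(\sqrt\beta)$, with result "?" exactly when its length exceeds $\beta$.

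Our lists of tests are implicit: one program, run on an index. We include a proof of the next lemma because we need it without any prior bound on the lengths.

**Lemma 3.3 (after [3, 4]).** Consider a list of polynomially many tests whose lengths sum to $W$.

1. If $r\ge1$ tests are true, one can be found in time $\tilde O(\sqrt{W/r})$. If none is true, this can be established in time $\tilde O(\sqrt W)$.
2. Suppose that we repeatedly find a true test and discard it, possibly with others, until none remains. If there are $r$ finds, the total time is $\tilde O(\sqrt{W(r+1)})$.
3. The first true test can be found in time $\tilde O(\sqrt{W'})$, where $W'$ sums the lengths up to and including that test. If none is true, take $W'=W$.

**Proof.** 1. Pad the list with false tests of length $1$, so that its size $N$ is a power of two. Let $J$ be least with $9^J\ge4N$, and put $\varepsilon=1/(4J)$.

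We maintain a budget $\beta$ and a circuit $\mathcal A$. Initially $\beta=1$, and $\mathcal A$ evaluates a uniformly chosen test with this budget. A run *accepts* if its last evaluation gives true or "?". Call a test *live* if it is true or has length greater than $\beta$. Each live test will be output in an accepting run with the same probability $\alpha^2$, and no other test will be.

In each step, run $\mathcal A$ independently $O(\varepsilon^{-1}\log(nk))$ times. If a true result is seen, return that test. Otherwise do the following.

- If at most a fraction $\varepsilon/2$ of the runs accept, replace $\mathcal A$ by one round of amplitude amplification [9]. This uses $\mathcal A$ or its inverse three times. It multiplies $\alpha$ by $3-4\rho$, where $\rho$ is the acceptance probability.
- Otherwise, multiply $\beta$ by four, and append an evaluation with the new budget to $\mathcal A$.

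After $J$ amplifications, report that no test is true.

By Chernoff bounds, we amplify only when $\rho\le\varepsilon$. As $(1-4\varepsilon/3)^{2J}\ge1/3$, after $j$ amplifications each live test has
$$9^j/(3N)\le\alpha^2\le 9^j/N .$$
True tests are always live, so $r\alpha^2\le1$. Hence, if $r\geq1$, then $9^j\le3N/r$ and $j$ never reaches $J$. In all cases $9^j=O(N/\max\{r,1\})$.

Again by Chernoff bounds, we raise $\beta$ only when "?" has probability at least $\varepsilon/4$. At most $W/\beta$ tests give this result, so at that moment $\beta\le 4\cdot9^jW/(\varepsilon N)$. An evaluation appended after $j'$ amplifications therefore takes time $\tilde O(3^{j'}\sqrt{W/N})$. After $j$ amplifications it occurs $3^{j-j'}$ times in $\mathcal A$. There are $O(\log(nk))$ steps, so the total time is $\tilde O(3^j\sqrt{W/N})$ for the final $j$, as claimed.

2. At least $i$ true tests remain just before the $i$-th find from the end. Apply part 1 and sum over $i$.

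3. Try $V=1,2,4,\ldots$. For a given $V$, run part 1 on prefixes of the list, aborting at the time bound for total length $V$. If the whole list is reported to contain no true test, stop. Otherwise, binary search gives an index $i$ such that prefix $i-1$ is reported to contain no true test and prefix $i$ is not so reported. If the run on prefix $i$ finds a true test, return $i$. Any answer given is correct, and an answer is given once $V\ge W'$. ∎

A *search* is an application of Lemma 3.3 with fresh $u,v$. Its *load* $\Lambda$ is the number of tests plus the costs of the scans they execute. For part 3 we count only the tests up to and including the first true one. By Lemma 3.2 and Jensen's inequality, a search with $r$ finds takes expected time
$$\tilde O\bigl(\sqrt{\Lambda\,(r+1)}\bigr).\tag{1}$$
A *plain search* looks for one state with a property that can be checked by $O(1)$ queries. It has load $O(n)$.

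A sequence of scans is *declining* if $e(X,a,Y)$ strictly decreases along it. Summing the harmonic series gives our main accounting tool.

**Lemma 3.4.** A declining sequence of scans with $|X|\le x$ and $|Y|\le y$ throughout has total cost $O(xy\log n)$.

## 4 Constellations: outline of the algorithm

We maintain a partition $\pi$ of $S$ into *blocks*, initially by labels. We also maintain a coarser partition $\mathcal C$ into *constellations*, initially $\{S\}$.

A *component* is a strongly connected component of the graph of $\tau$-transitions between equally labelled states. Every component will stay inside one block. Classical algorithms contract the components. We cannot do so, because this would require reading their transitions.

A component $K$ in a block $B$ is *bottom* if it has no $\tau$-transition to $B\setminus K$. Every state of $B$ reaches a bottom component by $\tau$-transitions inside $B$. A bottom component stays bottom when blocks are split.

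For an action $a$ and a constellation $C$, the pair $(a,C)$ is *relevant* for $B$ if $a\ne\tau$ or $B\cap C=\emptyset$. For such a pair, put
$$\mathit{split}(B,a,C)=\{s\in B\mid s\text{ reaches by $\tau$-steps inside $B$ some $s'$ with }s'\xrightarrow{a}C\}.$$

**Definition 4.1 (Failure).** A bottom component $K\subseteq B$ *fails* $(a,C)$ if this pair is relevant for $B$ and $B\xrightarrow{a}C$, but $K$ has no $a$-transition to $C$.

The next lemma adapts the observations on bottom states in [18, 19].

**Lemma 4.2.** Suppose that no two $\sim$-equivalent states lie in different blocks.

1. Let a bottom component of $B$ fail $(a,C)$. Then $P=\mathit{split}(B,a,C)$ and $N=B\setminus P$ are non-empty unions of components, and splitting $B$ into them separates no equivalent states. Moreover, $N$ has no $a$-transition to $C$, and every bottom component of $P$ has one.
2. A bottom component that does not fail $(a,C)$ still does not fail it after any splitting of blocks.
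3. If $\mathcal C=\pi$ and no bottom component fails any pair, then $\pi=S/{\sim}$.

**Proof.** 1. The set $P$ is non-empty because $B\xrightarrow{a}C$, and the failing component lies in $N$. As $P$ is closed under $\tau$-predecessors in $B$, no component is cut.

Let $s\in P$ and $s\sim t$. By Definition 2.2, $t$ can match the $\tau$-path from $s$ without leaving $B$. It must match the final step by an actual $a$-transition to $C$, since $(a,C)$ is relevant and $C$ is a union of blocks. So $t\in P$.

A path witnessing membership of $P$ stays in $P$. If it starts in a bottom component of $P$, it stays in that component.

2. Splitting changes neither the transitions of the component nor the relevance of the pair. It can only remove transitions from the component's block to $C$.

3. Let $s,t\in B$ and $s\xrightarrow{a}s'\in C$. If $(a,C)$ is not relevant, then $a=\tau$ and $s'\in B$. Otherwise $t$ reaches a bottom component inside $B$, and this component has an $a$-transition to $C$. So $\pi$ is a branching bisimulation. ∎

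Each bottom component is initially *unverified*. The algorithm is as follows.

```
compute the components, and determine which are bottom
loop
    while there is an unverified bottom component K
        Verify(K)
    if every constellation is a single block, return π
    choose a constellation C0 and a block D in it with |D| ≤ |C0|/2
    replace C0 by the constellations D and C = C0 \ D
    Repair(D); Repair(C)
```

The procedure $\mathrm{Verify}(K)$ splits blocks until $K$ fails no pair, and then declares $K$ verified. The procedure $\mathrm{Repair}(T)$ splits blocks until no verified component fails a pair $(a,T)$. Both split only by calling $\mathrm{Split}(B,a,C)$, which carries out Lemma 4.2(1).

By Lemma 4.2(2), verified components fail no pair, except for pairs involving the two new constellations while these are being repaired. Lemma 4.2 then shows that the result is $S/{\sim}$. There are fewer than $n$ splits and at most $n$ iterations of the outer loop.

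It remains to implement the three procedures with total load $\tilde O(kn^2)$ and with $\tilde O(n)$ searches and finds.

## 5 Detailed algorithm

### 5.1 Data structures

Blocks and constellations have *names*. When one is divided, the smaller part gets a fresh name and the larger part keeps the old one. In a tie, $P$ or $D$ counts as the smaller part. We write $B_t$ and $C_t$ for the sets that carried the names $B$ and $C$ at time $t$.

A state receives at most $1+\log_2n$ names of each kind. Hence the sizes of all names at their creation sum to $O(n\log n)$. Components never change, and their sizes sum to $n$. Together with Lemma 3.4 this gives:

> **(∗)** Suppose that there is one declining sequence of scans for each triple $(X,a,Y)$, where $X$ is a component or a name, $a$ is an action, and $Y$ is a name. Then all these scans together cost $\tilde O(kn^2)$.

We store the following.

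1. Three arrays of the states, in which respectively the components, the blocks and the constellations are segments. A segment is divided by swapping its smaller part to the end. For each constellation name we keep the history of its length. Thus $C_t$ and $C_t\setminus C$ are segments that can be located by binary search.
2. For each state, its component, block, constellation and array positions. For each component, a representative state and, if it is bottom, the time at which it became so.
3. For each block, a doubly linked list of its verified components. For each constellation, a list of its blocks. We also list the unverified bottom components and the constellations with more than one block.
4. *Stamps.* For each triple $(B,a,C)$ of names and an action that has been used in a call of Split, the time at which the last such call ended.
5. *Records*, described in Section 5.2. For a fixed block name, they are indexed by the pairs $(a,C)$, ordered first by the creation time of $C$ and then by $a$. They are assigned to whole intervals of indices at once. A lazily allocated binary tree with time-stamped nodes supports assignment and lookup in $\tilde O(1)$ time.

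A list of tests over components is indexed by states, the test being false for states that are not representatives.

The components are found by the usual two depth-first traversals. Each step is a plain search for an unvisited, equally labelled $\tau$-successor or $\tau$-predecessor. One more plain search per state determines the bottom components. Initialisation therefore uses $O(n)$ plain searches.

### 5.2 Finding the blocks that must be split

**Verifying a component.** A record for $(B,a,C)$ is a pair $(X,t)$, where $X\subseteq B_t$ is a component or a single state, and
$$B_t\xrightarrow{a}C_t\iff X\xrightarrow{a}C_t .\tag{2}$$
Fresh names have no records. We decide whether $B\xrightarrow{a}C$ by the following test, called $\mathit{reach}(B,a,C)$.

1. If there is no record, go to step 4. Otherwise let the record be $(X,t)$.
2. Scan $(X,a,C_t)$. If there is no transition, return false.
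3. If $X\subseteq B$, scan $(X,a,C)$. If there is a transition, return true.
4. Return the result of scanning $(B,a,C)$.

This is correct by (2), because the sets carrying the names only shrink.

$\mathrm{Verify}(K)$ goes through the pairs $(a,C)$ in index order. Let $B$ be the current block of $K$. The test for $(a,C)$ checks, in this order, that the pair is relevant, that $K$ has no $a$-transition to $C$, and that $\mathit{reach}(B,a,C)$ holds. So it is true exactly when $K$ fails $(a,C)$. Starting at the first pair, repeat the following.

1. Search for the first true test from the current position onwards.
2. For all relevant pairs that were passed over, set the record of $B$ to $(K,\text{now})$. These pairs form at most two intervals.
3. If no test was true, declare $K$ verified and stop.
4. Otherwise, let $(a,C)$ be the pair found. Its last scan succeeded. Rerun this scan with doubling budgets to obtain a state $q\in B$ with $q\xrightarrow{a}C$. Set the record for $(B,a,C)$ to $(q,\text{now})$.
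5. Call $\mathrm{Split}(B,a,C)$, and move the position to the next pair.

The records set in step 2 satisfy (2), because $K$ does not fail those pairs. The rerun in step 4 takes time within the bound for the search. At the end $K$ fails no pair, by Lemma 4.2.

**Lemma 5.1.** All calls of Verify together use $O(n)$ searches and finds, with total load $\tilde O(kn^2)$.

**Proof.** Each search is followed by a split or by the end of a verification. Each combination of a component $K$ and a pair $(a,C)$ contributes to the load at most once. This gives at most $kn^2$ tests. The scans of $(K,a,C)$ cost at most $k|K|n$ for each $K$, so at most $kn^2$ in total.

A record is overwritten whenever its test contributes to the load, so it is charged at most once. Steps 2 and 3 of *reach* cost at most $2|X||C_t|$. If $X$ is a component, this is twice the bound $|K||C|$ just used for the test that created the record. If $X$ is a single state, it is at most $2n$, and fewer than $n$ such records are created.

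Finally, consider the charged executions of step 4 of *reach* for a fixed triple $(B,a,C)$. Each one after the first finds a record $(X,t)$, set no earlier than the previous execution. At that point $X\xrightarrow{a}C_t$ holds, but $X$ has left $B$ or has no $a$-transition to $C$. Hence $e(B,a,C)<e(B_t,a,C_t)$. These scans form a declining sequence, and (∗) applies. ∎

**Repairing after a constellation is divided.** Let $C_0$ have been replaced by $D$ and $C$, and let $T$ be one of these. Consider a verified component $K$ in a block $B$, and an action $a$ such that $(a,T)$ is relevant for $B$. We call the situation *guarded* if $T=C$ and $(a,C_0)$ is relevant for $B$. Define the test $\mathit{miss}(a,K)$ as follows.

- In the unguarded case, it checks that $K$ has no $a$-transition to $T$.
- In the guarded case, it first checks that $K\xrightarrow{a}D$, and only then that $K$ has no $a$-transition to $C$.

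The test for $(a,K)$ first evaluates $\mathit{miss}(a,K)$. If this holds and $K$ heads the list of verified components of $B$, it scans $(B,a,T)$ and returns the result. If it holds and $K$ has a predecessor $K'$ in the list, it returns the negation of $\mathit{miss}(a,K')$. In all other situations the test is false.

We claim that some test $(a,K)$ with $K\subseteq B$ is true exactly when some verified component of $B$ fails $(a,T)$.

First suppose that $B\xrightarrow{a}T$. In the guarded case, every verified component of $B$ has an $a$-transition to $C_0$, since none fails $(a,C_0)$. So in both cases *miss* holds precisely for the verified components that fail $(a,T)$. If there is such a component, the first one in the list has a true test. If there is none, all tests are false.

Now suppose that $B$ has no $a$-transition to $T$. Then *miss* has the same value for all verified components of $B$. This is clear in the unguarded case. In the guarded case, either all of them have an $a$-transition to $C_0$, necessarily into $D$, or none has. So every test is false, which proves the claim.

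$\mathrm{Repair}(T)$ orders the tests by action, and repeats the following, starting at the first action.

1. Search for the first true test from the current position onwards. If there is none, stop. Otherwise let $a$ be its action.
2. Among the tests for $a$, repeatedly find a true one, note its block, and discard the tests of that block.
3. Call $\mathrm{Split}(B,a,T)$ for each block noted, and move the position to the next action.

By the claim and Lemma 4.2, afterwards no verified component fails any pair $(a,T)$.

**Lemma 5.2.** All calls of Repair together use $O(n)$ searches and finds, with total load $\tilde O(kn^2)$.

**Proof.** There are at most $2n$ calls, and all further searches and finds can be charged to splits. Within one call, the tests for an action are charged at most twice, both times for the same partition. Each *miss* occurs in at most two tests. We may thus count each scan once per call and action. The number of tests is $O(kn^2)$ overall.

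The scans into $D$ cost $O(n|D|)$ per call and action. An unguarded scan into $C$ has $a=\tau$ and starts inside $D$, so these scans cost $O(|D||C|)$ per call. The sizes $|D|$ sum to $O(n\log n)$.

The remaining scans are of $(K,a,C)$ or $(B,a,C)$ in the guarded case. They are executed only if $K\xrightarrow{a}D$, respectively $B\xrightarrow{a}D$. So the number of transitions into the set named $C$ has dropped in this very iteration. For each triple they form a declining sequence, and (∗) applies. ∎

### 5.3 Splitting the blocks

Consider $\mathrm{Split}(B,a,C)$, with $P$ and $N$ as in Lemma 4.2. Two procedures run in lockstep, with separate marks and registers, until one finishes. Each determines one of the parts and all new bottom components. New bottom components arise only in $P$, because $N$ is closed under $\tau$-successors in $B$.

The first procedure computes $P$.

- **P1.** Find all $q\in B$ with $q\xrightarrow{a}C$, using one scan per test.
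- **P2.** Close this set under $\tau$-predecessors in $B$ by plain searches.
- **P3.** For each state of $P$, do a plain search for a $\tau$-successor in $P$ outside its own component. This determines the bottom components of $P$.

The second procedure computes $N$.

- **N1.** Find all bottom components $K\subseteq B$ without an $a$-transition to $C$, and put their states in a queue. The test depends on the stamp of $(B,a,C)$.
  - If there is a stamp $t$ and $K$ was already bottom at time $t$, first check that $K\xrightarrow{a}C_t\setminus C$. Only if this holds, scan $(K,a,C)$.
  - Otherwise, scan $(K,a,C)$ directly.
- **N2.** While the queue is not empty, take a state $c$ from it and mark it *removed*. Find all components $K\subseteq B$ with $c\notin K$ that pass the following test.
  - First check that $K\xrightarrow{\tau}c$. Only if this holds, scan $(K,\tau,B)$, excluding $K$ and the removed states, and check that there is no transition.

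  For each component found, decide whether $K\xrightarrow{a}C$ by one plain search per state. If so, $K$ is a new bottom component. If not, put its states in the queue.

To see that N1 is correct, suppose that there is a stamp $t$. As $B\xrightarrow{a}C$ still holds, the name $B$ went to the part $P$ in the split that ended at time $t$. So every component of $B$ that was bottom at time $t$ had an $a$-transition to $C_t$. If it has none to $C$, then it has one to $C_t\setminus C$.

Step N2 finds a component exactly when its last $\tau$-successor in $B\setminus K$ is removed. A component belongs to $N$ precisely when it has no $a$-transition to $C$ and all these successors belong to $N$. The graph of components is acyclic, so by induction the removed states are exactly $N$. The other components found are exactly the new bottom components.

When a procedure finishes, we move the smaller part to a fresh name, update the lists, register the new bottom components as unverified, and set the stamp. If the procedure that finished computed the larger part, it has already spent $\Omega(|B|)$ time, so we can afford to enumerate the complement.

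Up to logarithmic factors, the time is therefore at most what the procedure for the smaller part would take if left to finish. We charge only that procedure.

**Lemma 5.3.** The charged procedures of all calls of Split together use $\tilde O(n)$ searches and finds, with total load $\tilde O(kn^2)$.

**Proof.** The number of searches and finds in a charged procedure is proportional to the size of the smaller part plus the sizes of the new bottom components. These sizes sum to $O(n\log n)$ over all calls. Every list here has at most $n$ tests. So the number of tests, the plain searches, and the scans of $(K,\tau,c)$ contribute $\tilde O(n^2)$ in total. Three kinds of scans remain.

*Step P1.* Its scans cost at most $|B||C|$. When P1 is charged, the name $B$ goes to $N$, which has no $a$-transition to $C$. So this happens at most once per triple $(B,a,C)$, and the total is $\tilde O(kn^2)$.

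*Step N1.* The scans into $C_t\setminus C$ cost at most $|B||C_t\setminus C|$ per call. For successive calls with the same triple, the sets $C_t\setminus C$ are disjoint. The total is $\tilde O(kn^2)$.

A direct scan of $(K,a,C)$ occurs at most once for each block name that $K$ carries, because afterwards there is a stamp at which $K$ was bottom. These scans also total $\tilde O(kn^2)$.

Any other scan of $(K,a,C)$ in N1 follows a successful scan into $C_t\setminus C$. The stamp $t$ is later than every earlier scan of this triple in N1. Indeed, such a scan belongs either to an earlier call for the same block name, or to a call made before $K$ received its present block name. So these scans form a declining sequence, and (∗) applies.

*Step N2.* Fix a component $K$ and a block name $B$. Each charged scan of $(K,\tau,B)$ directly follows the removal of a $\tau$-successor of $K$. When N2 is charged, the removed states leave the name $B$ permanently. So these scans form a declining sequence across all calls, and (∗) applies again. ∎

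### 5.4 Running time

**Theorem 5.4.** The partition $S/{\sim}$ of a transition system with $n$ states and $k$ actions can be computed by a bounded-error quantum algorithm in time $\tilde O(n^{3/2}\sqrt k)$. The algorithm uses $\tilde O(n)$ words of classically written memory and polylogarithmically many qubits.

**Proof.** Correctness was shown in Section 4. Let the $i$-th charged search have load $\Lambda_i$ and $r_i$ finds. By Lemmas 5.1–5.3, every execution satisfies
$$\sum_i\Lambda_i=\tilde O(kn^2),\qquad \sum_i(r_i+1)=\tilde O(n).$$
Each search draws fresh randomness, so (1) holds conditionally on the past. By the Cauchy–Schwarz inequality,
$$\sum_i\sqrt{\Lambda_i(r_i+1)}\le\Bigl(\sum_i\Lambda_i\Bigr)^{1/2}\Bigl(\sum_i(r_i+1)\Bigr)^{1/2}=\tilde O(n^{3/2}\sqrt k).$$

The remaining work consists of moving smaller parts and making $O(n)$ assignments of records and stamps. It takes $\tilde O(n)$ time and space. Each search uses polylogarithmically many qubits. ∎

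## 6 Application to stuttering equivalence and branching bisimulation

Theorem 5.4 directly covers divergence-blind stuttering equivalence and branching bisimilarity. For stuttering equivalence proper, one adds a freshly labelled sink, with a transition from every state that lies on a cycle of equally labelled states [19]. These states are known once the components and self-loops have been determined, so the extended oracle is easy to simulate. Stuttering equivalence therefore also takes time $\tilde O(n^{3/2})$.

We now show that these bounds are optimal. Let $Q(g)$ be the bounded-error quantum query complexity of a Boolean function $g$. We use the following published results.

- For total Boolean functions, $Q(f\circ g)=\Theta(Q(f)Q(g))$, where the copies of $g$ act on disjoint inputs [21, 24].
- Parity of $N$ bits has complexity $\Theta(N)$, and their disjunction has complexity $\Theta(\sqrt N)$ [5].
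- Deciding whether a function $[2d-2]\to[d]$ is onto takes $\Omega(d)$ queries [13].
- Deciding whether a function $[F]\to[F]$ is injective takes $\Omega(F^{2/3})$ queries [1, 2].

The last two bounds remain valid if the function values are queried bit by bit. Composition with parity gives the following.

**Lemma 6.1.** Computing $g$ on each of $r$ independent inputs, with bounded overall error, takes $\Omega(r\,Q(g))$ queries.

**Theorem 6.2.** For $k\ge2$, computing the classes of branching bisimilarity takes $\Omega(n^{3/2}\sqrt k)$ quantum queries and $\Omega(kn^2)$ classical queries. For stuttering equivalence the same holds with $k=1$.

**Proof.** Take states $x_0,\ldots,x_r$ and $z_1,\ldots,z_r$, with $r=\Theta(n)$. The only possible transitions are $x_i\xrightarrow{a}z_j$ with $i\ge1$ and $a\ne\tau$. Then $x_i\sim x_0$ exactly when all $r(k-1)$ possible transitions from $x_i$ are absent. Lemma 6.1 gives the quantum bound. A classical algorithm must distinguish the system without transitions from each of the $r^2(k-1)$ systems with one transition, which gives the classical bound.

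For Kripke structures, use unlabelled transitions, give the $x_i$ one label and the $z_j$ another, and add a self-loop to every state. ∎

The next theorem shows how the range of densities is divided between the classical algorithms and ours.

**Theorem 6.3.** Let $2n\le m\le n^2$. Consider Kripke structures with at most $n$ states and $m$ transitions, given both by the oracle of Definition 2.3 and by successor lists that can be queried in superposition. The quantum query complexity and the quantum time complexity of computing stuttering equivalence are both $\tilde\Theta(\min\{m,n^{3/2}\})$.

**Proof.** The upper bounds are those of [16] and Theorem 5.4.

For the lower bound, let $n$ be large, let $r=\lfloor n/2\rfloor$, and let $d$ be the largest power of two not exceeding $\min\{m/n,\sqrt n/4\}$. For $j\in[2d-2]$ and $v\in[d]$, take a state $z_{j,v}$ with label $v$ and a self-loop. Add states $x_0,\ldots,x_r$ with a common further label.

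The successors of $x_0$ are all states $z_{1,v}$. Given functions $f_1,\ldots,f_r:[2d-2]\to[d]$, the $j$-th successor of $x_i$ is $z_{j,f_i(j)}$. There are at most $n$ states and at most $dn\le m$ transitions.

The state $x_i$ is equivalent to $x_0$ exactly when $f_i$ is onto. A query of either kind can be answered by $O(\log d)$ queries to bits of the $f_i$. Lemma 6.1 gives the bound $\Omega(rd/\log d)$. ∎

## 7 Comparison with weak bisimulation

A *weak trace* of a state is the sequence of non-$\tau$ actions along some path from it. In this section all states have the same label.

**Definition 7.1 (Absorbing shortcuts).** An equivalence $\approx$ *absorbs shortcuts* if $p\approx q$ whenever the following holds in an acyclic system. The state $q$ has all outgoing transitions of $p$, and each of its other transitions has the form $q\xrightarrow{\tau}y$, where $p\xrightarrow{\tau}v\xrightarrow{\tau}y$ for some $v$.

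Weak, delay and $\eta$-bisimilarity [14] absorb shortcuts: adding $(p,q)$ and $(q,p)$ to the identity gives a bisimulation of each kind. So does every coarser equivalence, such as coupled similarity, weak simulation equivalence and weak trace equivalence. Branching bisimilarity does not, because it takes the intermediate state $v$ into account.

**Theorem 7.2.** Let $\approx$ be any equivalence that absorbs shortcuts and implies weak trace equivalence. Computing its classes takes $\Omega(n^{14/9}/\sqrt{\log n})$ quantum queries, even for acyclic systems with three actions.

**Proof.** We first build a monotone formula in conjunctive normal form, following [10]. Let $F$ be a power of two. For $i\in[F]$, $\ell\le\log_2F$ and $b\in\{0,1\}$, take a variable $z_{i,\ell,b}$. Its intended meaning is that bit $\ell$ of the $i$-th number equals $b$. For $i<j$ and $w\in\{0,1\}^{\log_2F}$, take the clause
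$$\bigvee_\ell\bigl(z_{i,\ell,1-w_\ell}\vee z_{j,\ell,1-w_\ell}\bigr).$$
On inputs that encode $F$ numbers, the conjunction of these clauses says that the numbers are distinct. It therefore has query complexity $\Omega(F^{2/3})$.

Replace every variable by the disjunction of $\lceil F^2/\log_2F\rceil$ fresh variables. The result $g$ is a monotone formula in conjunctive normal form with $O(F^3)$ variables and $G\le F^3$ clauses. By the composition theorem,
$$Q(g)=\Omega\bigl(F^{5/3}/\sqrt{\log F}\bigr).$$

Next we encode $r=F^3$ assignments to these variables in one transition system. Its fixed part contains a chain
$$y_G\xrightarrow{a}y_{G-1}\xrightarrow{a}\cdots\xrightarrow{a}y_0\xrightarrow{b}y_{-1}.$$
For each variable $u$ it also contains a state $v_u$, with $v_u\xrightarrow{\tau}y_j$ whenever $u$ occurs in clause $j$.

For the $i$-th assignment, add states $p_i$ and $q_i$. Both have a $\tau$-transition to $v_u$ exactly when this assignment makes $u$ true. In addition, $q_i\xrightarrow{\tau}y_j$ for all $1\le j\le G$.

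If the assignment satisfies $g$, then each additional transition of $q_i$ shortcuts a path $p_i\xrightarrow{\tau}v_u\xrightarrow{\tau}y_j$. So $p_i\approx q_i$. If it violates clause $j$, then $a^jb$ is a weak trace of $q_i$ but not of $p_i$. So $p_i\not\approx q_i$.

The system has $O(F^3)$ states, and each query to it needs only $O(1)$ queries to the assignments. Choose $F=\Theta(n^{1/3})$. By Lemma 6.1, computing the classes takes
$$\Omega\bigl(F^3\cdot F^{5/3}/\sqrt{\log F}\bigr)=\Omega\bigl(n^{14/9}/\sqrt{\log n}\bigr)$$
queries. ∎

With three actions, branching bisimilarity takes $\tilde O(n^{3/2})$ queries, and $14/9>3/2$. Hence every equivalence in Theorem 7.2 is polynomially harder than branching bisimilarity in this model. The exact quantum query complexity of weak bisimilarity, between $n^{14/9}$ and $n^2$, remains open.
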